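# A short proof of the AdaBoost bounds for robust one-bit compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinot, Kuchelmeister, Löffler and van de Geer proved that interpolating AdaBoost predicts well with heavy-tailed features and adversarially flipped labels. We give a short, elementary proof of their error bound and of the margin bound that accompanies it. The error bound follows from one random sparsification and needs neither their anti-concentration nor their small-deviation assumption. The margin bound follows from a union bound over the vertices of a polytope. With anti-concentration exponent $\alpha$, we obtain the rate exponent $\alpha/(2+\alpha)$ in place of $\alpha/(2+\alpha)^2$, and we show that it cannot be improved.

## 1. Setting and known results

Let $X_1,\dots,X_n$ be independent copies of a random vector $X=(x_1,\dots,x_p)$ with law $P$, where $2\le n\le p$ and $p\ge3$. Fix $\beta^*$ with $\|\beta^*\|_2=1$ and $\|\beta^*\|_1\le\sqrt s$, and put $f(x)=\operatorname{sgn}\langle x,\beta^*\rangle$. The value of $\operatorname{sgn}0\in\{-1,0,1\}$ does not matter.

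The labels $y_i\in\{-1,1\}$ may depend arbitrarily on the sample. Write
$$\mathcal O=\{i:y_i\ne f(X_i)\},\qquad k=|\mathcal O|.$$
The prediction error, the margin and the maximal margin are
$$d(\beta)=P\big(\operatorname{sgn}\langle X,\beta\rangle\ne f(X)\big),\qquad
\operatorname{mar}(\beta)=\min_i\frac{y_i\langle X_i,\beta\rangle}{\|\beta\|_1},\qquad
\gamma=\max_{\beta\ne0}\operatorname{mar}(\beta).$$

The following assumptions come from [1]. Here $K\ge1$, $\zeta\ge1/2$, $0<\alpha\le1$, $\theta>0$, and $u$ ranges over Euclidean unit vectors.

- **(M) Weak moments:** $\|x_j\|_{L^q}\le Kq^\zeta$ for all $j$ and $1\le q\le\log p$.
- **(A) Anti-concentration:** $P(|\langle X,u\rangle|\le\varepsilon)\le K\varepsilon^\alpha$ for $\varepsilon\ge1/p$. This is automatic for $\varepsilon>1$.
- **(S) Small deviations:** $P(|\langle X,u\rangle|\le\varepsilon)\ge\varepsilon^\theta/K$ for $1/p\le\varepsilon\le1$.

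Constants, including those hidden in $\lesssim$, depend only on these parameters. Numbering and statements from [1] follow its arXiv version. Its main theorem is the following.

**Theorem CKLG** ([1, Theorem 2.1]). *Let $p\gtrsim n$, and let the $x_j$ be i.i.d., centered and of unit variance, satisfying (M) and (A). Suppose that $\operatorname{mar}(\tilde\beta)\ge\gamma/2$, that $\gamma\ge\gamma_0>0$ with probability at least $1-t$, and that*
$$\eta:=\Big(\frac{\log^{2\zeta+1}p\,\log n}{\gamma_0^2\,n}\Big)^{1/(2+\alpha)}\lesssim1 .$$
*Then the following hold with probability at least $1-t-C/p$.*

1. *If $k\lesssim\eta^\alpha n$, then $d(\tilde\beta)\lesssim\eta^\alpha$.*
2. *If (S) holds and $k\lesssim\eta^{\alpha(1+2/\theta)}n$, then $d(\tilde\beta)\lesssim\eta^{\alpha(1+2/\theta)}$.*

Two further results of [1] make this theorem applicable. Its Lemma 2.1 says that AdaBoost reaches margin $\gamma/2$. Its Theorem 2.2 says that, for symmetric features, $\gamma\gtrsim\Gamma_k$ with probability at least $1-C/n$, where
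$$L=\log\frac{ep}n,\qquad S_k=s+\Big(1+\frac kL\Big)\log^{2\zeta+1}n,\qquad
\Gamma_k=\Big(\frac nL\,S_k^{\alpha/2}\Big)^{-1/(2+\alpha)} .$$
Its Corollary 2.1 then states, up to logarithms, the rate $((s+k)/n)^{\alpha/(2+\alpha)^2}$ for AdaBoost, with a larger exponent under (S).

**Other work.** The proof in [1] is the only one I know in this generality. Stojanovic, Donhauser and Yang [2] obtain sharper results for Gaussian features with noiseless or randomly corrupted labels, using Gaussian comparison. Chen, Mazumdar and Yuan [3] show that the exponent $1/3$ is optimal for uniform recovery from Gaussian measurements.

Margin bounds go back to Schapire, Freund, Bartlett and Lee [4]. For bounded voters, bounds with the fast dependence $1/(n\gamma^2)$ are due to Breiman [5] and Gao and Zhou [6], and tight versions to Larsen and Schalburg [7] and Høgsgaard [8].

The lower bound on $\gamma$ in [1] rests on the $\ell_1$-quotient theorem of Krahmer, Kümmerle and Rauhut [9]. Later proofs and extensions of that theorem use a specially constructed net [10], a net together with Talagrand's concentration inequality [11, 12], or the $\varepsilon$-net theorem for VC classes [13]. See also [14].

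## 2. Results and what is new

**Theorem 1.** *Assume only (M), and put $M=e^3K\log^\zeta p$. With probability at least $1-2/p$, we have $\max_i\|X_i\|_\infty\le M$ and, for all labels and all $\beta$ with $\operatorname{mar}(\beta)>0$,*
$$d(\beta)\le\frac{2k}n+\frac{64M^2\log p\,\log n}{n\operatorname{mar}(\beta)^2}.$$

This gives $d(\tilde\beta)\lesssim k/n+\eta^{2+\alpha}$, which implies both parts of Theorem CKLG.

**Theorem 2.** *Let the $x_j$ be i.i.d. and symmetric, satisfying (M) and (A). Let $n\ge8$ and $p\ge C_0n$, where $C_0=\max\{400,(4K)^{1/\alpha}\}$. With probability at least $1-3/n$, for all labels,*
$$\gamma\gtrsim\min\{1,\Gamma_k\}.$$

**Corollary 3.** *Under the assumptions of Theorem 2, put*
$$\Delta_k=\Big(\frac{(s+k)\log^{2\zeta+1}n}{n}\Big)^{\alpha/(2+\alpha)} .$$
*With probability at least $1-4/n$, the following holds for all labels. If AdaBoost runs with learning rate $0<\lambda\le1/6$ for $T\ge C\lambda^{-1}n\Delta_k\log^{2\zeta}p\,\log n$ steps, then its output satisfies*
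$$d(\beta_T)\lesssim\Delta_k\log^{2\zeta+1}p\,\log n .$$

**Relation to the statements in [1].** Theorem CKLG and [1, Lemma 2.1] are recovered exactly as stated. The other two results are recovered except in the following ranges, where they are false as printed. (For $n<8$ their probability bound $1-C/n$ is vacuous.)

- The truncation at $1$ in Theorem 2 is active only when $p>ne^{n-1}$, and it is necessary. Uniform features on $[-\sqrt3,\sqrt3]$ have $\gamma\le\sqrt3$, while $\Gamma_0\to\infty$ as $p\to\infty$ with $n,s$ fixed.
- For some $\alpha,\theta$, the exponent printed under (S) in [1, Corollary 2.1] exceeds $\alpha/(2+\alpha)$. Section 6 shows that it is then false or trivial.

**The simplification.** The table compares the two proofs.

| Step | In [1] | Here |
|---|---|---|
| Error bound | Two bounds on the ratio of the $\ell_1$ and $\ell_2$ norms, then a tessellation theorem. These use symmetrization, contraction, order statistics and two Maurey arguments. | One sparsification and one union bound |
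| Margin bound | The quotient theorem, imported, then the construction of an interpolant | A vertex count, proved in full, then one averaged inequality |
| AdaBoost | A Hessian estimate and Lagrangian duality | The inequality $e^{-u}\le1-u+u^2$ |

Theorem 1 is a heavy-tailed version of the fast margin bound of [5, 6], proved by Maurey's sampling argument as in [4]. I claim no novelty for that method. What is new there is the observation that it subsumes Theorem CKLG, so that the norm-ratio and tessellation steps can be dropped.

The proof of Theorem 2 removes the need for an imported quotient theorem, and it uses no nets, VC theory or empirical processes. It combines Montgomery-Smith's block argument [15], also used in [11], with a polar form of the facet count of Dyer, Füredi and McDiarmid [16]. The separate treatment of flipped points and points near the decision boundary comes from [1]. The AdaBoost lemma is the usual potential argument [4, 17]. To my knowledge, the exponent in Corollary 3 at this generality and its sharpness for $\alpha<1$ are new.

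**Tools.** Besides the inequalities of Markov, Hölder and Minkowski, Sections 3–5 use three textbook facts.

- *Hoeffding's inequality.* An average of $m$ independent variables in $[-M,M]$ exceeds its mean by at least $\tau$ with probability at most $e^{-m\tau^2/(2M^2)}$. The same holds for the lower tail.
- *Khintchine's inequality.* For independent uniform signs $\epsilon_j$ and $q\ge2$, $\|\sum_j\epsilon_ja_j\|_{L^q}\le\sqrt q\,\|a\|_2$.
- *Vertices.* A convex function on a bounded polytope in $\mathbb R^n$ is maximized at a vertex. Each vertex is the unique solution of $n$ of the defining constraints, taken as equalities.

For a fixed set $A\subset\mathbb R^p$, the count $N(A)=\#\{i:X_i\in A\}$ satisfies $\mathbb Ee^{aN(A)}\le\exp((e^a-1)nP(A))$. Markov's inequality with $a=\mp1$ gives
$$\Pr\big(N(A)\le\tfrac12nP(A)-u\big)\le e^{-u},\qquad
\Pr\big(N(A)\ge2nP(A)+u\big)\le e^{-u}.\tag{1}$$

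## 3. The error bound

**Proof of Theorem 1.** Markov's inequality with $q=\log p$ gives $P(|x_j|>M)\le p^{-3}$. Hence $P(\|X\|_\infty>M)\le p^{-2}$, and $\max_i\|X_i\|_\infty\le M$ with probability at least $1-1/p$.

For $m\ge1$, put $\tau_m=M\sqrt{2\log n/m}$. For each average $z$ of $m$ vectors from $\{\pm e_1,\dots,\pm e_p\}$, let
$$A_{m,z}=\{x:f(x)\langle x,z\rangle\le\tau_m\}.$$
There are at most $(2p)^m$ such averages. Apply (1) with $u=3m\log p$. Outside an event of probability $\sum_{m\ge1}(2p)^mp^{-3m}\le1/p$,
$$nP(A_{m,z})\le2N(A_{m,z})+6m\log p\qquad\text{for all }m,z.\tag{2}$$

Fix a sample with both properties, any labels, and any $\beta$ with $\|\beta\|_1=1$ and margin $\rho>0$. Put $Q=M^2\log n/\rho^2$ and $m=\lceil8Q\rceil$, so that $2\tau_m\le\rho$.

Let $z$ be the average of $m$ independent vectors, each equal to $\operatorname{sgn}(\beta_j)e_j$ with probability $|\beta_j|$. Then $\mathbb Ez=\beta$. For each $x$ with $\|x\|_\infty\le M$, Hoeffding's inequality gives:

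- if $f(x)\langle x,\beta\rangle\le0$, then $x\in A_{m,z}$ with probability at least $1-1/n$;
- if $f(x)\langle x,\beta\rangle\ge\rho$, then $x\in A_{m,z}$ with probability at most $1/n$.

The first case covers every such $x$ that $\beta$ misclassifies. The second covers every $X_i$ with $i\notin\mathcal O$. Therefore
$$\mathbb E_zP(A_{m,z})\ge d(\beta)-p^{-2}-\frac1n\ge d(\beta)-\frac2n,\qquad
\mathbb E_zN(A_{m,z})\le k+1 .$$
Averaging (2) over $z$ yields
$$nd(\beta)\le2k+4+6m\log p\le2k+(48Q+10)\log p .$$
Finally, $\rho\le M$ gives $Q\ge\log2>2/3$, so $48Q+10\le64Q$. ∎

**Proof of Theorem CKLG.** With probability at least $1-t-2/p$, the conclusion of Theorem 1 holds and $\operatorname{mar}(\tilde\beta)\ge\gamma_0/2$. Then
$$d(\tilde\beta)\lesssim k/n+\eta^{2+\alpha}.$$
Since $\eta\lesssim1$, part 1 follows. So does part 2 when $\theta\ge\alpha$, because then $\alpha(1+2/\theta)\le2+\alpha$.

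If $\theta<\alpha$, then (A) and (S) at $\varepsilon=1/p$ force $p^{\alpha-\theta}\le K^2$. Thus $n\le p\lesssim1$ and $\gamma_0\lesssim M\lesssim1$. So $\eta\gtrsim1$, and part 2 follows from $d\le1$. ∎

## 4. AdaBoost

We recall Algorithm 1 of [1]. Put $D=\max_i\|X_i\|_\infty$, $a_i=y_iX_i/D$ and $\beta_0=0$. At step $t$, form the probability weights $w_{t,i}\propto e^{-\langle a_i,\beta_{t-1}\rangle}$, choose $j_t$ to maximize $|\sum_iw_{t,i}a_{ij}|$ over $j$, and set
$$h_t=\sum_iw_{t,i}a_{ij_t},\qquad\beta_t=\beta_{t-1}+\lambda h_te_{j_t}.$$

For probability vectors $w\in\mathbb R^n$, define
$$g(w)=\Big\|\sum_iw_iy_iX_i\Big\|_\infty,\qquad g_*=\min_wg(w).$$
A minimum is at most a weighted average, so Hölder's inequality gives $\operatorname{mar}(\beta)\le g(w)$ for all $\beta$ and $w$. Hence $\gamma\le g_*$.

**Lemma 4.** *If $g_*>0$, $0<\lambda\le1/6$ and $T\ge3D^2\log n/(\lambda g_*^2)$, then $\operatorname{mar}(\beta_T)\ge g_*/2$. In particular, $\gamma\ge g_*/2$ whenever $g_*>0$.*

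**Proof.** Let $r=g_*/D$, so that $r\le|h_t|\le1$. Put $\Phi_t=\sum_ie^{-\langle a_i,\beta_t\rangle}$, so that $\Phi_0=n$. Since $e^{-u}\le1-u+u^2$ for $|u|\le1$,
$$\frac{\Phi_t}{\Phi_{t-1}}=\sum_iw_{t,i}e^{-\lambda h_ta_{ij_t}}\le1-\lambda h_t^2+\lambda^2h_t^2\le\exp\big(-\tfrac56r\lambda|h_t|\big).$$
Let $H=\lambda\sum_{t\le T}|h_t|$. Then $\|\beta_T\|_1\le H$ and $rH\ge\lambda Tr^2\ge3\log n$. Hence
$$\min_i\langle a_i,\beta_T\rangle\ge-\log\Phi_T\ge\tfrac56rH-\log n\ge\tfrac12rH>0 .$$
Multiplying by $D/\|\beta_T\|_1$ proves the claim. ∎

We have $g_*\ge\gamma$, and $D\le M$ with probability at least $1-1/p$. So, if $\gamma>0$, then $T\gtrsim\log^{2\zeta}p\,\log n/(\lambda\gamma^2)$ steps suffice to reach margin $\gamma/2$. This implies [1, Lemma 2.1], which asks for $T\gtrsim\log^{2\zeta+1}(np)/(\lambda^2\gamma^2)$.

## 5. The margin bound

Assume the hypotheses of Theorem 2, and put
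$$\kappa=(4K)^{-1/\alpha},\qquad\ell=\big\lfloor\tfrac12\log(p/n)\big\rfloor .$$
The choice of $C_0$ gives $\kappa\ge1/p$ and $\ell\ge L/4$. By (A) and symmetry,
$$P\big(\langle X,u\rangle>\kappa\|u\|_2\big)\ge\tfrac38>e^{-1}\qquad\text{for all }u\ne0.\tag{3}$$

For $v\in\mathbb R^n$, define
$$\|v\|_\sharp=\max\sum_{r=1}^\ell\|v_{J_r}\|_2,$$
where the maximum is over partitions of $\{1,\dots,n\}$ into $\ell$ possibly empty blocks $J_r$, and $v_J$ is the restriction of $v$ to $J$. This is a norm, and $\|v\|_\sharp\ge\|v\|_\infty$.

**Lemma 5.** *With probability at least $1-e^{-n}$, we have $\|\sum_iv_iX_i\|_\infty\ge\kappa\|v\|_\sharp$ for all $v\in\mathbb R^n$.*

**Proof.** Let $R_j=(X_{1j},\dots,X_{nj})$. These $p$ vectors are independent, and the $j$th coordinate of $\sum_iv_iX_i$ is $\langle R_j,v\rangle$.

First fix $v$ with $\|v\|_\sharp\ge1$, and a partition attaining its norm. Each $R_j$ is distributed as $(x_1,\dots,x_n)$, so (3) applies to every block on which $v$ is nonzero. The blocks are independent, so
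$$\Pr\big(\langle R_j,v\rangle>\kappa\big)\ge e^{-\ell}\ge\sqrt{n/p}.\tag{4}$$

If the conclusion fails, then by scaling the polytope
$$\Pi=\{v:\ |v_i|\le1\text{ for all }i,\quad|\langle R_j,v\rangle|\le\kappa\text{ for all }j\}$$
contains a point with $\|v\|_\sharp=1$. It therefore has a vertex with $\|v\|_\sharp\ge1$. That vertex is the unique solution of $n$ equations, each of the form $v_i=\pm1$ or $\langle R_j,v\rangle=\pm\kappa$. The number of choices of indices and signs is at most
$$2^n\binom{p+n}n\le(4ep/n)^n .$$

Fix one choice, and condition on the vectors $R_j$ that occur in it. Suppose the system has a unique solution $v$, and that $\|v\|_\sharp\ge1$. At least $p/2$ of the $R_j$ do not occur in the system, and these are independent of $v$. By (4), the conditional probability that $v\in\Pi$ is at most
$$\big(1-\sqrt{n/p}\big)^{p/2}\le e^{-\sqrt{np}/2}.$$
The total failure probability is thus at most
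$$\exp\Big(n\Big[\log\frac{4ep}n-\frac12\sqrt{\frac pn}\Big]\Big)\le e^{-n},$$
because $p/n\ge400$. ∎

Any index set $J$ splits into $\ell$ blocks of size at most $1+|J|/\ell$. Cauchy–Schwarz on each block gives $\sum_{i\in J}|v_i|\le\sqrt{1+|J|/\ell}\,\|v\|_\sharp$. Take $v_i=w_iy_i$. On the event of Lemma 5, for all labels, all probability vectors $w$ and all $J$,
$$w(J):=\sum_{i\in J}w_i\lesssim g(w)\sqrt{1+|J|/L}.\tag{5}$$

**Proof of Theorem 2.** Write $b_i=\langle X_i,\beta^*\rangle$. We need two facts about these numbers.

*No $|b_i|$ is large.* Take $q=\log n\ge2$. Symmetry and the inequalities of Khintchine and Minkowski give
$$\|b_i\|_{L^q}^2\le q\,\Big\|\sum_j(\beta_j^*)^2x_j^2\Big\|_{L^{q/2}}\le K^2q^{2\zeta+1}.$$
By Markov's inequality and a union bound, with probability at least $1-1/n$,
$$\max_i|b_i|\le B:=e^2K\log^{\zeta+1/2}n .$$

*Few $|b_i|$ are small.* For $0\le k\le n$, put
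$$\varepsilon_k=(LS_k/n)^{1/(2+\alpha)}=\Gamma_k\sqrt{S_k},\qquad I_k=\{i:|b_i|\le\varepsilon_k\}.$$
Since $LS_k\ge1$, we have $\varepsilon_k\ge1/p$ and $n\varepsilon_k^\alpha\ge n^{2/3}\ge\log n$. By (A) and (1), with probability at least $1-(n+1)/n^2$,
$$|I_k|\le2Kn\varepsilon_k^\alpha+2\log n\le4Kn\varepsilon_k^\alpha=4KL/\Gamma_k^2\qquad\text{for all }k.$$

These two facts and (5) hold together with probability at least $1-3/n$. On this event, take any labels and any $w$. For each $i$,
$$y_ib_i\ge|b_i|-2B\,\mathbf 1_{\mathcal O}(i)\ge\varepsilon_k-\varepsilon_k\mathbf 1_{I_k}(i)-2B\,\mathbf 1_{\mathcal O}(i).$$
By Hölder's inequality, $\sum_iw_iy_ib_i\le\sqrt s\,g(w)$. Averaging against $w$ and using (5), we get
$$\begin{aligned}
\varepsilon_k&\le\sqrt s\,g(w)+\varepsilon_kw(I_k)+2Bw(\mathcal O)\\
&\lesssim g(w)\Big(\sqrt s+\varepsilon_k(1+\Gamma_k^{-1})+B\sqrt{1+k/L}\Big)\\
&\lesssim g(w)\,\varepsilon_k(1+\Gamma_k^{-1}).
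\end{aligned}$$
The last step uses $\sqrt s+B\sqrt{1+k/L}\lesssim\sqrt{S_k}=\varepsilon_k/\Gamma_k$. Thus $g_*\gtrsim\min\{1,\Gamma_k\}$, and Lemma 4 gives the same bound for $\gamma$. ∎

**Proof of Corollary 3.** Work on the events of Theorems 1 and 2. Since $L\ge1$, $S_k\le2(s+k)\log^{2\zeta+1}n$ and $n\Delta_k\ge1$, we have $g_*^{-2}\lesssim n\Delta_k$. Since $D\le M$, Lemma 4 applies and gives $\operatorname{mar}(\beta_T)\gtrsim(n\Delta_k)^{-1/2}$. Insert this in Theorem 1, and note that $k/n\le(k/n)^{\alpha/(2+\alpha)}\le\Delta_k$. ∎

**Example.** If independent variables have densities bounded by $K'$, then every linear combination with a unit coefficient vector has density at most $CK'$, with $C$ absolute [18, Theorem 4.1]. So (A) holds with $\alpha=1$ for every bounded density. Corollary 3 therefore gives the exponent $1/3$ for Gaussian, uniform and Laplace features, and for Student features with $\gtrsim\log p$ degrees of freedom. For uniform and Laplace features, the exponent stated in [1] is $2/25$.

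## 6. The exponent is sharp

This section is not used in the proofs above.

**Proposition 6.** *For each $\alpha\in(0,1]$ there is a symmetric unit-variance law for the i.i.d. features that satisfies (M) with $\zeta=1/2$, (A) with exponent $\alpha$, and (S) with $\theta=1$, and has the following property. Fix $C_1\ge C_0$ and $a\ge3$, and take*
$$p=\lceil C_1n\rceil,\quad\beta^*=e_1,\quad k=0,\quad\lambda=\tfrac16,\quad T=\lceil n^{2/(2+\alpha)}\log^an\rceil .$$
*Then $d(\beta_T)\ge n^{-\alpha/(2+\alpha)-o(1)}$ with probability tending to $1$.*

**Proof.** Let each feature be distributed as $\sigma G$, where $G$ is standard Gaussian and independent of $\sigma$. Let $\sigma=c_02^{-m}$ with probability proportional to $2^{-\alpha m}m^{-2}$ for $m\ge1$, where $c_0$ makes $\mathbb E\sigma^2=1$. Then $\sigma\le c_0$, $\mathbb E\sigma^{-\alpha}<\infty$, and
$$P(|x_1|\le t)\gtrsim t^\alpha/\log^2(1/t)\qquad\text{for small }t.\tag{6}$$

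Given the scales $\sigma_j$ and a unit vector $u$, the variable $\langle X,u\rangle$ is centered Gaussian with variance $V=\sum_ju_j^2\sigma_j^2\le c_0^2$. This gives (M) and (S). Convexity of $t\mapsto t^{-\alpha/2}$ gives (A):
$$P(|\langle X,u\rangle|\le\varepsilon)\le\mathbb E\min\{1,\varepsilon V^{-1/2}\}\le\varepsilon^\alpha\,\mathbb EV^{-\alpha/2}\le\varepsilon^\alpha\,\mathbb E\sigma^{-\alpha}.$$

Put $\rho=n^{-1/(2+\alpha)}/\log n$, so that $T=\rho^{-2+o(1)}$. The statements below hold with probability tending to $1$, and all $o(1)$ terms are deterministic. The proof of Corollary 3, with $s=1$, gives $\operatorname{mar}(\beta_T)\ge\rho$. Write $\beta_T/\|\beta_T\|_1=be_1+\nu$, with $|b|\le1$ and $\nu_1=0$.

Let $I=\{i:|X_{i1}|\le\rho/2\}$. By (1) and (6), $|I|\ge\rho^{-2+o(1)}$. Put $W=|I|^{-1}\sum_{i\in I}y_iX_i$. The set $I$ and the labels depend only on the first coordinates. Given these coordinates and all scales, each $W_j$ with $j\ge2$ is centered Gaussian with variance at most $c_0^2/|I|$. Hence
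$$\max_{j\ge2}|W_j|\le2c_0\sqrt{\log p/|I|}\le\rho^{1+o(1)}.$$
It follows that
$$\rho\le\langle W,be_1+\nu\rangle\le\rho/2+\|\nu\|_1\,\rho^{1+o(1)},$$
so $\|\nu\|_1\ge\rho^{o(1)}$.

AdaBoost changes one coordinate per step, so $\nu$ has at most $T$ nonzero entries. Thus $\|\nu\|_2\ge\|\nu\|_1/\sqrt T\ge r$ for some $r=\rho^{1+o(1)}$.

A fresh point is misclassified if $0<x_1\le\kappa r$ and $\langle X,\nu\rangle<-\kappa r$. These two events are independent. By (3) and (6), $d(\beta_T)\ge\rho^{\alpha+o(1)}$. ∎

We can now account for all of [1, Corollary 2.1]. Its lower bound on $T$ implies ours. Its first exponent, $\alpha/(2+\alpha)^2$, is smaller than ours, so that assertion follows from Corollary 3. Its exponent under (S) is printed as $\alpha(1+2/\theta)/(2+\alpha)^2$, and there are three cases.

- If $\theta\ge2/(1+\alpha)$, this exponent is at most $\alpha/(2+\alpha)$, so the assertion follows from Corollary 3. This includes $\alpha=\theta=1$, the case applied in [1].
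- If $1\le\theta<2/(1+\alpha)$, Proposition 6 refutes the assertion, because (S) with exponent $1$ implies (S) with exponent $\theta$.
- If $\theta<1$, apply (S) and the Berry–Esseen theorem to $u=p^{-1/2}(1,\dots,1)$ and $\varepsilon=p^{-1/2}$. They give $p^{-\theta/2}\lesssim p^{-1/2}$. So $p$ and $n$ are bounded, and the assertion is trivial.

The discrepancy appears to be a dropped factor. Substituting Theorem 2.2 of [1] into its Theorem 2.1 gives $\alpha$ times the printed exponents.
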